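\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gA}{\mathsf{A}}
\newcommand{\gB}{\mathsf{B}}
\newcommand{\gE}{\mathsf{E}}
\newcommand{\gI}{\mathsf{I}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gZ}{\mathsf{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}
\begin{center}
{\LARGE\bf A cubulated group with undecidable Morse elements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
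\end{center}

\begin{abstract}
The word and conjugacy problems are solvable in every cubulated group, and in the standard examples one can also decide which elements are Morse. We show that this last problem is unsolvable in general: there is a single compact non-positively curved square complex whose fundamental group has no algorithm to recognise Morse elements. We then obtain the same behaviour in a closed non-positively curved cubed $4$-manifold. This also answers a question of Genevois about stable centralisers.
\end{abstract}

\section{Introduction}

An infinite order element $g$ of a finitely generated group is \emph{Morse} if $\langle g\rangle$ is undistorted and every quasi-geodesic with endpoints on $\langle g\rangle$ stays in a neighbourhood of $\langle g\rangle$ whose radius depends only on the quasi-geodesic constants. In many groups these elements can be recognised by an algorithm. In a mapping class group they are the pseudo-Anosov elements \cite{Behrstock}, which are detected by train tracks \cite{BestvinaHandel}. In a right-angled Artin group with connected defining graph they are the elements that are not conjugate into a join subgroup \cite{BehrstockCharney}. See \cite{Kim} for algorithms that treat subgroups rather than single elements. For a group acting properly and cocompactly on a CAT(0) space, the Morse property has the following geometric counterparts.

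\begin{defn}
Let $G$ act properly and cocompactly on a proper CAT(0) space, and let $g\in G$ have infinite order. We say that $g$ is \emph{rank one} if no axis of $g$ bounds a flat half-plane. An axis is \emph{$D$-contracting} if every ball disjoint from it projects to a subset of the axis of diameter at most $D$.
\end{defn}

In this setting $g$ is rank one if and only if it has a contracting axis \cite{BestvinaFujiwara}, if and only if it is Morse \cite{CharneySultan}. It is also equivalent that $g$ be loxodromic in some acylindrical action of $G$ on a hyperbolic space \cite{Osin,Sisto16,Sisto18}.

Fundamental groups of compact non-positively curved cube complexes are biautomatic \cite{NibloReeves}, so their word and conjugacy problems are solvable. It is natural to ask whether one can also decide if a given element is Morse. We prove that one cannot, even in a fixed group of dimension two.

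\begin{thm}\label{thm:main}
For every recursively enumerable set $\Omega\subset\N$ there is a compact non-positively curved square complex $X$ and a computable sequence of non-trivial elements $g_n\in\pi_1X$ such that:
\begin{enumerate}
\item $g_n$ is Morse if and only if $n\in\Omega$;
\item $\langle g_n\rangle$ is malnormal for every $n$.
\end{enumerate}
In particular, if $\Omega$ is not recursive, then no algorithm decides whether a word in the generators of $\pi_1X$ represents a Morse element.
\end{thm}

For non-recursive $\Omega$, the contraction constants of the Morse elements of $\pi_1X$ also have no computable bound in terms of word length (Corollary \ref{cor:bound}). The closest earlier result that we know of is Lukkarila's theorem that the tiling problem is undecidable for $4$-way deterministic Wang tiles \cite{Lukkarila}. Such tile sets define non-positively curved square complexes \cite{KariPapasoglu}. However, the complex varies with the input in that theorem, as it does in the Bridson--Wilton theorem on finite covers of square complexes \cite{BridsonWilton}. Moreover, flats in the complex may use reflected tiles, which the tiling problem ignores (see Remark \ref{remk:reflect}).

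Part (2) of Theorem \ref{thm:main} says that centralisers do not distinguish the Morse elements $g_n$ from the others. This is relevant to work of Genevois \cite{Genevois}, who studies the \emph{stable centraliser} of an element $g$, consisting of the elements that commute with some non-zero power of $g$. He shows for several classes of cubulated groups that $g$ is rank one if and only if its stable centraliser is virtually cyclic. The criterion fails for some lattices in products of trees \cite{RattaggiRobertson}, and Genevois asks whether it holds when the cube complex is a manifold \cite[Question 7.1]{Genevois}. Taking $n\notin\Omega$ in our second theorem gives a negative answer.

\begin{thm}\label{thm:manifold}
Theorem \ref{thm:main} remains true with $X$ replaced by a closed $4$-manifold with a non-positively curved cubulation.
\end{thm}

The complex in Theorem \ref{thm:main} is a graph of graphs, arranged so that the lines parallel to the axis of $g_n$ record the run of a register machine on the input $n$. Each register is stored as a periodic sequence over a finite field, and is incremented by a linear tile set. Linear tile sets of this kind appear in \cite{BDR,SkipperSteinberg}, and Caprace--Vast \cite{CapraceVast} show that they yield anti-tori in the sense of Wise \cite{WiseCSC}. We add a further periodic sequence that makes incrementing and decrementing single-valued, and we enlarge its period at each step of the run. This is carried out in Section \ref{sec:square}. In Section \ref{sec:manifold} we embed $X$ in a closed $4$-manifold without creating new parallel lines. The method there is a cubical form of the reflection trick of Davis \cite{Davis}, and is related to Hu's embedding of non-positively curved complexes in non-positively curved manifolds \cite{Hu}. We do not know whether Theorem \ref{thm:manifold} has a Riemannian analogue. We refer to \cite{BridsonHaefliger,WiseRiches} for standard facts about CAT(0) spaces and cube complexes.

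\section{Example of a square complex}\label{sec:square}

Let $\Sigma$ be a finite alphabet. A \emph{tile} is a quadruple $(b,b',l,r)$, consisting of a bottom letter $b\in\Sigma$, a top letter $b'\in\Sigma$, and left and right \emph{colours} $l,r$. A \emph{gate} is a finite set of tiles that is $4$-way deterministic, meaning that each tile is determined by any one of the pairs $(b,l)$, $(b,r)$, $(b',l)$, $(b',r)$. Given $u,v\in\Sigma^\Z$, a \emph{strip} of the gate with bottom $u$ and top $v$ is a sequence of tiles $(\tau_i)_{i\in\Z}$ such that $\tau_i$ has letters $u(i),v(i)$, and the right colour of $\tau_i$ is the left colour of $\tau_{i+1}$. A strip is determined by its bottom (or its top) together with the left colour of any one $\tau_i$.

The inverse $\gA^{-1}$ of a gate $\gA$ is obtained by exchanging top and bottom letters. The product $\gA\gB$ is obtained by stacking a tile of $\gB$ on a tile of $\gA$ whenever the middle letters agree, so its colours are pairs of colours. Both are gates. A strip of $\gA\gB$ is the same thing as a strip of $\gA$ with a strip of $\gB$ stacked on it.

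A \emph{circuit} is a finite connected directed graph $\Delta$ with a gate assigned to each edge. It defines a square complex $X$ with the same vertex set as $\Delta$, as follows. At each vertex there is an oriented \emph{horizontal} loop for every letter of $\Sigma$. For each edge of $\Delta$, say from $q$ to $q'$, there is an oriented \emph{vertical} edge from $q$ to $q'$ for every colour of its gate, and a square with boundary $b\,r\,(b')^{-1}l^{-1}$ for every tile. The vertex links are bipartite. The two half-edges at a corner of a square determine which of the four corners it is, and then they determine the tile, so the links have no multiple edges. Hence $X$ is non-positively curved.

The \emph{configuration graph} of $\Delta$ has a vertex $(q,u)$ for each vertex $q$ of $\Delta$ and each $u\in\Sigma^\Z$. For each edge of $\Delta$ from $q$ to $q'$, and each strip of its gate with bottom $u$ and top $v$, it has an edge from $(q,u)$ to $(q',v)$. This graph is locally finite. Components and cycles are taken in the undirected sense. For a word $w=w_0\cdots w_{N-1}$ on $\Sigma$, let $w^\infty\in\Sigma^\Z$ be the sequence $i\mapsto w_{i\bmod N}$.

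\begin{lem}\label{lem:parallel}
Let $w$ be a non-empty word on $\Sigma$, let $g\in\pi_1(X,q)$ be represented by the horizontal loop labelled $w$, and let $C$ be the component of $(q,w^\infty)$ in the configuration graph.
\begin{enumerate}
\item\label{item:product} The union of the lines in $\wt X$ parallel to an axis of $g$ is isometric to $\R\times\wt C$, where $\wt C$ is the universal cover of $C$.
\item\label{item:rankone} $g$ is Morse if and only if $C$ is a finite tree.
\item\label{item:malnormal} Suppose that $C$ is a tree, that $w$ is not a proper power, and that $(q,w^\infty)$ is the only vertex $(q,u)$ of $C$ for which $u$ is a shift of $w^\infty$. Then $\langle g\rangle$ is malnormal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell\subset\wt X$ be the horizontal line through the base point that reads $w^\infty$. It is a geodesic because the links are bipartite, so it is an axis of $g$.

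Define a map $\R\times C\to X$ by sending the edge $[i,i+1]\times\{(q',u)\}$ to the loop $u(i)$ at $q'$, and the product of $[i,i+1]$ with a strip $(\tau_j)$ to the square $\tau_i$. This map is injective on links, since a strip is determined by one colour together with its bottom or top. The links of $\R\times C$ are complete bipartite, so their images are full subgraphs of the links of $X$. The map is therefore a local isometry. It lifts to an isometric embedding of $\R\times\wt C$ in $\wt X$ whose image contains $\ell$, and we identify $\R\times\wt C$ with this image.

Suppose that some line parallel to $\ell$ is not in $\R\times\wt C$. By the Flat Strip Theorem \cite[II.2.13]{BridsonHaefliger} there is then a flat band $\R\times[0,\epsilon]$ in $\wt X$, with $0<\epsilon<1$, that meets $\R\times\wt C$ only in a boundary line $\R\times\{\theta\}$. The point $\theta$ must be a vertex, as otherwise $\R\times\wt C$ contains a neighbourhood of $(\frac12,\theta)$ in $\wt X$. Consider the segments that cross the band perpendicularly. Those starting in the interior of a given edge of $\R\times\{\theta\}$ all lie in one square, by continuity. The segment starting at a vertex lies in the squares on both sides of it, so consecutive squares share a vertical edge. These squares thus form a strip of one of the gates, with $\R\times\{\theta\}$ as bottom or top. This strip is an edge of $C$, so the band lies in $\R\times\wt C$, a contradiction. This proves \ref{item:product}.

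A flat half-plane bounded by an axis of $g$ is a union of lines parallel to $\ell$. So one exists if and only if the locally finite tree $\wt C$ is infinite, which proves \ref{item:rankone}.

For \ref{item:malnormal}, suppose that $fg^af^{-1}=g^{a'}$ with $a,a'\neq0$. Counting horizontal edges with sign gives a homomorphism $\pi_1X\to\Z$ that is non-zero on $g$, so $a=a'$. Then $f\ell$ is an axis of $g^a$, so it is parallel to $\ell$ and has the same orientation. Hence $f\ell=\R\times\{(q,u)\}$ for a vertex $(q,u)$ of $\wt C=C$, where $u$ is a shift of $w^\infty$. By hypothesis $f\ell=\ell$. Now $f$ translates $\ell$ by a period of $w^\infty$, which is a multiple of the length of $w$. The action on $\wt X$ is free, so $f\in\langle g\rangle$.
\end{proof}

Next we represent natural numbers by periodic sequences. Let $p$ be an odd prime and let $N$ be a power of $p$. We identify an $N$-periodic sequence $u:\Z\to\F_p$ with the element $\sum_{i=0}^{N-1}u(i)t^i$ of the ring
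$$\F_p[t]/(1-t^N)=\F_p[t]/\big((1-t)^N\big).$$
For $0\leq n\leq N$ let $a_n$ be the sequence given by
\begin{equation}\label{eq:an}
a_n=\tfrac12(1+t)^n(1-t)^{N-n}.
\end{equation}
Regarding an $N$-periodic sequence as $pN$-periodic multiplies its polynomial by $1+t^N+\dots+t^{(p-1)N}=(1-t)^{pN-N}$, so $a_n$ does not depend on the choice of $N\geq n$. The $a_n$ are distinct, because $1+t$ is a unit in the ring. We have $a_0=0$, while $a_N=\frac12(1+t^N)$ is the indicator function of $N\Z$.

\begin{lem}\label{lem:count}
Let $N$ be a power of $p$. For $u,v:\Z\to\F_p$, write $u\to v$ if
\begin{equation}\label{eq:step}
v(i)-u(i)=v(i-1)+u(i-1)\quad\text{for all }i\in\Z,\qquad u(i)+v(i)=1\quad\text{for all }i\in N\Z.
\end{equation}
Let $0\leq n\leq N$. Then $a_n\to v$ if and only if $n<N$ and $v=a_{n+1}$. Likewise, $u\to a_n$ if and only if $n>0$ and $u=a_{n-1}$.
\end{lem}

\begin{proof}
Let $n<N$. The identity $(1-t)a_{n+1}=(1+t)a_n$ is the first condition of \eqref{eq:step} for the pair $a_n,a_{n+1}$. The value $a_n(0)$ is the sum of the constant and leading coefficients of \eqref{eq:an}, namely $\frac12(1+(-1)^{N-n})$. So $a_n(0)+a_{n+1}(0)=1$, and periodicity gives $a_n\to a_{n+1}$.

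The recurrence and the condition at $i=0$ show that each of $u,v$ determines the other. It remains to exclude $a_N\to v$ and $u\to a_0$. If $a_N\to v$ then $v(0)=v(N)=0$, but summing the recurrence over $1\leq i\leq N$ gives $v(N)-v(0)=2$. If $u\to a_0$ then $u(0)=u(N)=1$ and $u(i)=-u(i-1)$ for all $i$, which is impossible since $N$ is odd.
\end{proof}

From now on $\Sigma=\F_p^5$. We call the first coordinate the \emph{ruler}, and the other four the \emph{counters} $x,h,y,z$. Given a power $N$ of $p$, a residue $j\in\Z/N$ and integers $0\leq x,h,y,z\leq N$, we write $[N,j;x,h,y,z]$ for the sequence
$$i\mapsto\big(a_N(i-j),\,a_x(i-j),\,a_h(i-j),\,a_y(i-j),\,a_z(i-j)\big).$$
We call such sequences \emph{standard}. A standard sequence determines all six of its parameters. We will use the following gates, where $c$ is a counter and $b_c$ denotes the corresponding coordinate of a letter $b$.
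\begin{itemize}
\item $\gI_c$ consists of the tiles $(b,b',l,r)$ such that $b,b'$ agree outside the coordinate $c$, the colours are $l=b'_c-b_c$ and $r=b'_c+b_c$, and $r=1$ whenever the ruler coordinate of $b$ is $1$.
\item $\gZ_c$ has one colour, and consists of the tiles with $b=b'$ and $b_c=0$.
\item $\gS_c$, for $c\in\{x,h\}$, has one colour, and consists of the tiles in which $b'$ is obtained from $b$ by swapping the coordinates $c$ and $y$.
\item $\gE$ has a tile for each $\alpha\in\{0,1\}$ and $\xi,\eta,l\in\F_p$, given by
$$b=(\alpha,\xi,\eta,0,0),\qquad b'=(\beta,\xi,\eta,\alpha,\beta),\qquad r=l+\alpha,$$
where $\beta=\alpha$ if $l=0$ and $\beta=0$ otherwise.
\end{itemize}
In each case either letter together with either colour determines the tile, so these are indeed gates.

\begin{lem}\label{lem:gates}
\leavevmode
\begin{enumerate}
\item\label{item:counter} Suppose that a strip of $\gI_c$, $\gZ_c$ or $\gS_c$ has standard bottom or top. Then both are standard with the same $N$ and $j$, and either one determines the strip. On the counter values $\{0,\dots,N\}^4$ the three gates act as partial bijections: $\gI_c$ adds $1$ to $c$ if $c<N$, $\gZ_c$ is the identity restricted to $c=0$, and $\gS_c$ swaps $c$ with $y$. Products of these gates and their inverses act by the corresponding compositions.
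\item\label{item:expand} There are exactly $p$ strips of $\gE$ with bottom $[N,j;x,h,0,0]$. Their tops are the sequences $[pN,j';x,h,N,pN]$ with $j'\equiv j\bmod N$, and no other strip of $\gE$ has one of these tops. A standard sequence $[N,j;x,h,y,z]$ with $z\neq N$ is not the top of any strip of $\gE$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\gI_c$, the conditions on the coordinate $c$ along a strip are exactly \eqref{eq:step} shifted by $j$, so \ref{item:counter} follows from Lemma \ref{lem:count}. The cases of $\gZ_c$ and $\gS_c$ are immediate.

Along a strip of $\gE$ with bottom $[N,j;x,h,0,0]$, the colour increases by one at the positions in $j+N\Z$ and is otherwise constant. There are $p$ choices for the left colour at position $0$. The positions with $\beta=1$ form a coset $j'+pN\Z\subset j+N\Z$, and each such coset arises once. Since $a_x,a_h,a_N$ are $N$-periodic, shifting them by $j$ is the same as shifting them by $j'$, so the tops are as claimed. Each of these tops determines its strip, because the left colour at position $j'$ must be $0$. Finally, the ruler and the coordinate $z$ agree on the top of any strip of $\gE$.
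\end{proof}

Now let $\Omega\subset\N$ be recursively enumerable. There is a register machine which, started with $n$ in its first register and $0$ in the others, halts if and only if $n\in\Omega$ \cite[Chapter 11]{Minsky}. Each of its instructions either halts, or increments a register and jumps, or jumps according to whether a register is empty and decrements that register if it is not.

Following Conway \cite{Conway}, we encode the states of the machine as integers. Assign distinct primes to the registers and the instructions, with $2$ assigned to the first register and $p_0$ to the first instruction, and let $m$ be their product. The \emph{code} of a state is the prime of the current instruction times the register primes raised to the contents of the registers. The residue $i\in\{1,\dots,m\}$ of a code modulo $m$ determines the instruction and the set of empty registers. Let $R$ be the set of residues of codes of non-halting states. For $i\in R$, one step of the machine multiplies the code by a positive rational that depends only on $i$ and whose denominator divides $\gcd(i,m)$. So there are positive integers $\lambda_i,\mu_i$ such that the machine acts on codes by the partial function
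$$F(ms+i)=\lambda_is+\mu_i\qquad(s\geq0,\ i\in R).$$
We choose the odd prime $p$ so that $p\geq2m$ and $p\geq\lambda_i+\mu_i$ for all $i\in R$.

The circuit $\Delta$ has vertices $o$ and $q_0$, and two more vertices $q_i,q'_i$ for each $i\in R$. There is one edge $o\xrightarrow{\ \gE\ }q_0$, and for each $i\in R$ there are edges
$$q_0\xrightarrow{\ \gZ_y\gI_x^{-i}\ }q_i\xrightarrow{\ \gZ_x\gS_x\gI_x^{\mu_i}\ }q'_i\xrightarrow{\ \gZ_h\gS_h\gI_h^{i}\ }o.$$
In addition there is a loop at each vertex other than $o$, with gate
$$\gI_y^{-1}\gI_z^{-p}\ \text{ at }q_0,\qquad \gI_x^{-m}\gI_y^{\lambda_i}\ \text{ at }q_i,\qquad \gI_h^{-1}\gI_y^{m}\ \text{ at }q'_i.$$
Recall that products of gates are applied from left to right. Let $X$ be the square complex of this circuit.

Given $n\in\N$, put $x_0=2^np_0$ and let $N_0$ be the least power of $p$ with $N_0\geq x_0$. Let $w_n$ be the word of length $N_0$ with $w_n^\infty=[N_0,0;x_0,0,0,0]$, and let $g_n\in\pi_1(X,o)$ be the element it represents. The word $w_n$ can be computed from $n$ using \eqref{eq:an}. The following therefore implies Theorem \ref{thm:main}.

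\begin{thm}\label{thm:square}
The subgroup $\langle g_n\rangle$ is malnormal in $\pi_1X$, and $g_n$ is Morse if and only if $n\in\Omega$.
\end{thm}

\begin{proof}
Put $h_0=0$. As long as $F(x_k)$ is defined, let $i_k\in R$ be the residue of $x_k$ and set
$$x_{k+1}=F(x_k),\qquad h_{k+1}=mh_k+i_k.$$
Let $K\in\N\cup\{\infty\}$ be the number of steps performed, so $K$ is finite if and only if $n\in\Omega$. Put $N_k=p^kN_0$. By induction and the choice of $p$ we have $x_k,h_k\leq N_k$. For each integer $0\leq k\leq K$, and each $j\in\Z/N_k$ with $j\equiv0\bmod N_0$, define the vertex
$$v(k,j)=\big(o,[N_k,j;x_k,h_k,0,0]\big)$$
of the configuration graph. We will use Lemma \ref{lem:gates} to determine the whole component $C$ of $v(0,0)=(o,w_n^\infty)$.

Each loop of $\Delta$ translates the counters by a non-zero vector, and the counters of a standard sequence are bounded by $N$. So the edges lying over a loop divide the standard configurations at its vertex into finite paths, which we call \emph{chains}. We now list the edges at $v(k,j)$, and the edges leaving each chain that we meet. Only the counters $(x,h,y,z)$ are displayed.

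\begin{enumerate}
\item\label{step:q0} \emph{Chains over $q_0$.} There are $p$ edges from $v(k,j)$ to configurations over $q_0$, one for each $j'\in\Z/N_{k+1}$ with $j'\equiv j\bmod N_k$. The edge for $j'$ arrives at the end $s=N_k$ of the chain
$$(x_k,\,h_k,\,s,\,ps),\qquad 0\leq s\leq N_k,$$
with parameters $N_{k+1},j'$. This is an entire chain, since $z$ cannot exceed $N_{k+1}$. No other edge joins it to a configuration over $o$, by Lemma \ref{lem:gates}\ref{item:expand}. The remaining edges that leave it require $y=0$, so they start at $s=0$. There is one of them for each $i\in R$ with $i\leq x_k$.

\item\label{step:qi} \emph{Chains over $q_i$.} The edge for $i$ arrives at the end $s=0$ of the chain
$$(x_k-i-ms,\,h_k,\,\lambda_is,\,0),$$
where $s\geq0$ runs over the values that keep the counters in range. An edge from $q_0$ arrives with $y=0$, so there is no second such edge. An edge to $q'_i$ requires $x=0$, that is $x_k=ms+i$. So the chain is a dead end unless $k<K$ and $i=i_k$. In that case the chain does reach $x=0$, because $x_{k+1}\leq N_{k+1}$, and there is exactly one edge to $q'_i$. It ends at $(x_{k+1},h_k,0,0)$.

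\item \emph{Chains over $q'_i$.} The edges at $v(k,j)$ not listed in \ref{step:q0} come from the vertices $q'_i$, and there is one for each $i\in R$ with $i\leq h_k$. It starts at the end $s=0$ of the chain
$$(x_k,\,s,\,h_k-i-ms,\,0),\qquad 0\leq s\leq (h_k-i)/m,$$
with parameters $N_k,j$. An edge to $o$ requires $h=0$, so there is no second such edge. An edge from $q_i$ arrives with $y=0$, that is $h_k=ms+i$. This forces $k\geq1$, $i=i_{k-1}$ and $s=h_{k-1}$. In that case there is exactly one edge from $q_i$, namely the one found in \ref{step:qi} with $k-1$ in place of $k$. In every other case the chain is a dead end.
\end{enumerate}

This accounts for every edge at every vertex that we have met, so we have found all of $C$. For each vertex of $\Delta$ and each pair of parameters $N,j$ the list contains at most one chain, so there are no further coincidences among the chains. Consider the rooted tree on the $v(k,j)$ in which $v(k+1,j')$ is a child of $v(k,j)$ whenever $j'\equiv j\bmod N_k$. Then $C$ is obtained from this tree by subdividing the edges and attaching finite trees. Thus $C$ is a tree, and it is finite if and only if $K$ is finite. By Lemma \ref{lem:parallel}\ref{item:rankone}, $g_n$ is Morse if and only if $n\in\Omega$.

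The ruler of $w_n^\infty$ has least period $N_0$, so $w_n$ is not a proper power. The rulers of all other vertices of $C$ over $o$ have larger least period. Hence $\langle g_n\rangle$ is malnormal by Lemma \ref{lem:parallel}\ref{item:malnormal}.
\end{proof}

\begin{cor}\label{cor:bound}
If $\Omega$ is not recursive, then there is no computable function $D:\N\to\N$ such that every Morse element of $\pi_1X$ represented by an edge loop of length $L$ has a $D(L)$-contracting axis.
\end{cor}

\begin{proof}
Let $n\in\Omega$. The tree $C$ above has diameter at least $K$, so every axis of $g_n$ bounds a flat band of width $K/2$. A ball of radius $\rho<K/2$ centred on the far side of this band misses the axis, and its projection has diameter at least $2\rho$. So such a function would satisfy $K\leq D(N_0)$. We could then decide whether $n\in\Omega$ by running the machine for $D(N_0)$ steps.
\end{proof}

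\begin{remk}\label{remk:reflect}
A flat half-plane may cross some strips from bottom to top and others from top to bottom. It is therefore not enough that the machine halts when run forwards. If two different configurations with ruler period $N$ had a common successor with period $pN$, then their shifts would form a cycle in the configuration graph, and the corresponding element would not be Morse. The counter $h$ prevents this by recording the history of the run, which is a standard device in reversible computation \cite{Bennett}.
\end{remk}

\section{Example of a closed 4-manifold}\label{sec:manifold}

To pass from $X$ to a manifold we enlarge each vertex link to a flag triangulation of the $3$-sphere. We will need the following standard fact.

\begin{lem}\label{lem:flag}
A flag PL triangulation $B$ of the boundary of a compact PL manifold extends to a flag PL triangulation of the manifold in which $B$ is a full subcomplex.
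\end{lem}

\begin{proof}
Extend $B$ to any PL triangulation, using a collar of the boundary, and take the barycentric subdivision relative to $B$. A simplex of the subdivision is spanned by a possibly empty simplex $\beta$ of $B$ and the barycentres of a possibly empty chain $\tau_1\subset\dots\subset\tau_r$ of simplices that contain $\beta$ and are not in $B$. In particular $B$ is full. Given a set of pairwise adjacent vertices, those in $B$ span a simplex $\beta$ because $B$ is flag, and the others are the barycentres of a chain of simplices containing $\beta$. So the set spans a simplex.
\end{proof}

\begin{prop}\label{prop:embed}
Let $X$ be a compact connected non-positively curved square complex. After subdivision, $X$ embeds as a locally convex subcomplex of a closed connected non-positively curved cubed $4$-manifold $M$, in such a way that every geodesic line of $\wt M$ parallel to a line of $\wt X$ is contained in $\wt X$.
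\end{prop}

\begin{proof}
Subdivide $X$ twice, so that every closed cell is embedded. Orient the edges and squares, and write $[\sigma:e]$ and $[e:v]$ for the incidence numbers. We define a flag complex $K_c$ for each cell $c$ of $X$, in order of decreasing dimension. The vertices introduced for different cells are always taken to be distinct.

For a square $\sigma$, let $K_\sigma$ be an oriented cycle of length four. For an edge $e$, take an oriented $2$-sphere with one hole for each square $\sigma\supset e$, and identify the oriented boundary of that hole with $[\sigma:e]K_\sigma$. Let $K_e$ be a triangulation of this surface given by Lemma \ref{lem:flag}. If $e,e'$ are distinct edges at a vertex, then $K_e\cap K_{e'}$ is $K_\sigma$ if they span a square $\sigma$, and is empty otherwise.

Now let $v$ be a vertex with link $L_v$. Each square at $v$ contains exactly two edges at $v$, so $B_v=\bigcup_{e\ni v}K_e$ is a closed surface. It is orientable, because $\sum_e[\sigma:e][e:v]=0$ for each $\sigma$, which makes $\sum_e[e:v]K_e$ a cycle. The boundary of each $K_e$ is full in $K_e$. It follows that each $K_e$ is full in $B_v$, and that any set of pairwise adjacent vertices of $B_v$ lies in a single $K_e$. So $B_v$ is flag.

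Regard each edge $e\ni v$ as a vertex of $L_v$, and each square $\sigma\ni v$ as an edge of $L_v$. Form the union of joins
$$W_v=\bigcup_{e\ni v}(e*K_e)\ \cup\ \bigcup_{\sigma\ni v}(\sigma*K_\sigma).$$
For each $\sigma$, the cone on $K_\sigma$ from the midpoint of the edge $\sigma$ is a disc, and these discs are disjoint. Cutting along them leaves one piece for each $e$, namely the cone from $e$ on a $2$-sphere. Thus $W_v$ is a disjoint union of handlebodies with boundary $B_v$. They are orientable since $B_v$ is, so $W_v$ has a PL embedding in $S^3$. Let $K_v$ be a triangulation of the closure of the complement that extends $B_v$ as in Lemma \ref{lem:flag}.

By construction $K_c$ is a full subcomplex of $K_{c'}$ whenever $c'$ is a face of $c$. Let $V$ be the set of vertices of all the $K_c$. If $\omega\in V$ was introduced for the cell $c_\omega$, then
\begin{equation}\label{eq:support}
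\omega\in K_c\quad\Longleftrightarrow\quad c\subset c_\omega.
\end{equation}
Consider the subcomplex of $X\times[0,1]^V$ made up of the cubes $c\times Q$, where $c$ is a cell of $X$ and $Q$ is a face of $[0,1]^V$ whose non-constant coordinates span a possibly empty simplex of $K_c$. Let $M$ be the component that contains $X=X\times\{0\}$.

The link of a vertex of $M$ lying over $v$ is $W_v\cup K_v\cong S^3$, so $M$ is a closed $4$-manifold. To see that this link is flag, take a set of pairwise adjacent vertices. Those in $L_v$ correspond to a cell $c\ni v$ of $X$, because $L_v$ is full and has no triangles. The others lie in $K_c$. They span a simplex of the flag complex $K_v$, and hence a simplex of its full subcomplex $K_c$. So the whole set spans a simplex, and $M$ is non-positively curved. Since each $L_v$ is full, $X$ is locally convex in $M$, and $\wt X$ embeds as a convex subcomplex of $\wt M$.

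Finally, suppose that a line $\ell'$ is parallel to a line $\ell\subset\wt X$ and contains a point $\zeta\notin\wt X$. When a geodesic from $\wt X$ to $\zeta$ leaves $\wt X$, it enters the interior of a cube that meets $\wt X$ in a proper face. Choose an edge of this cube with exactly one endpoint in $\wt X$. It runs in some coordinate direction $\omega\in V$. Let $H$ be its dual hyperplane, let $N(H)$ be the carrier of $H$, and let $H^-$ be the largest subcomplex of $\wt M$ on the side of $H$ that contains $\wt X$. The subcomplex $H^-$ is convex and the geodesic leaves it, so $\zeta\notin H^-$.

The distance to $H^-$ is a convex function that vanishes on $\ell$. It is therefore bounded on $\ell'$, hence constant on $\ell'$, and so $\ell'$ is disjoint from $H^-$. Every segment from $\ell$ to $\ell'$ thus meets $N(H)$, which shows that $\ell$ stays within bounded distance of $N(H)$. On the other hand, let $v$ be a vertex of $\wt X$. The vertex of $N(H)$ closest to $v$ in the edge metric lies on a combinatorial geodesic from $v$ to a vertex of $N(H)\cap\wt X$, so it belongs to $\wt X$ by convexity. Hence $\ell$ stays within bounded distance of $N(H)\cap\wt X$. This intersection is connected, and by \eqref{eq:support} it projects into the embedded closed cell $c_\omega$. It is therefore bounded, which is a contradiction.
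\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Take $X$ and $g_n$ from Theorem \ref{thm:square}, and let $M$ be given by Proposition \ref{prop:embed}. We regard $\pi_1X$ as the stabiliser of $\wt X$ in $\pi_1M$. Let $\ell\subset\wt X$ be an axis of $g_n$. Any flat half-plane in $\wt M$ bounded by an axis of $g_n$ is a union of lines parallel to $\ell$, so it lies in $\wt X$. Thus $g_n$ is Morse in $\pi_1M$ if and only if it is Morse in $\pi_1X$, that is, if and only if $n\in\Omega$.

Suppose that $f\in\pi_1M$ conjugates a non-zero power of $g_n$ to a power of $g_n$. Then $f\ell$ is parallel to $\ell$, so $f\ell\subset\wt X$. Both $\wt X$ and $f\wt X$ are components of the preimage of $X$, and they intersect, so $f\in\pi_1X$. Theorem \ref{thm:square} now gives $f\in\langle g_n\rangle$. Hence $\langle g_n\rangle$ is malnormal in $\pi_1M$.
\end{proof}

\begin{remk}
By malnormality, the stable centraliser of $g_n$ in $\pi_1M$ is the infinite cyclic group $\langle g_n\rangle$. For $n\notin\Omega$ the element $g_n$ is not rank one, so it is a counterexample to \cite[Question 7.1]{Genevois}. If $\Omega$ is not recursive, then no decidable condition on elements can characterise the rank one elements of $\pi_1M$.
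\end{remk}

\begin{thebibliography}{99}\small

\bibitem{Behrstock} J.~Behrstock. Asymptotic geometry of the mapping class group and Teichm\"uller space. \emph{Geom. Topol.} 10 (2006).

\bibitem{BehrstockCharney} J.~Behrstock and R.~Charney. Divergence and quasimorphisms of right-angled Artin groups. \emph{Math. Ann.} 352 (2012).

\bibitem{Bennett} C.~H.~Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.} 17 (1973).

\bibitem{BestvinaFujiwara} M.~Bestvina and K.~Fujiwara. A characterization of higher rank symmetric spaces via bounded cohomology. \emph{Geom. Funct. Anal.} 19 (2009).

\bibitem{BestvinaHandel} M.~Bestvina and M.~Handel. Train-tracks for surface homeomorphisms. \emph{Topology} 34 (1995).

\bibitem{BDR} I.~Bondarenko, D.~D'Angeli and E.~Rodaro. The lamplighter group $\Z_3\wr\Z$ generated by a bireversible automaton. \emph{Comm. Algebra} 44 (2016).

\bibitem{BridsonHaefliger} M.~R.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

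\bibitem{BridsonWilton} M.~R.~Bridson and H.~Wilton. The triviality problem for profinite completions. \emph{Invent. Math.} 202 (2015).

\bibitem{CapraceVast} P.-E.~Caprace and J.~Vast. Fractal anti-tori. arXiv:2606.03616.

\bibitem{CharneySultan} R.~Charney and H.~Sultan. Contracting boundaries of CAT(0) spaces. \emph{J. Topol.} 8 (2015).

\bibitem{Conway} J.~H.~Conway. Unpredictable iterations. In \emph{Proceedings of the Number Theory Conference (Boulder, 1972)}.

\bibitem{Davis} M.~W.~Davis. Groups generated by reflections and aspherical manifolds not covered by Euclidean space. \emph{Ann. of Math.} 117 (1983).

\bibitem{Genevois} A.~Genevois. Rank-one isometries of CAT(0) cube complexes and their centralisers. arXiv:1905.00735.

\bibitem{Hu} B.~Hu. Retractions of closed manifolds with nonpositive curvature. In \emph{Geometric group theory (Columbus, 1992)}, de Gruyter, 1995.

\bibitem{KariPapasoglu} J.~Kari and P.~Papasoglu. Deterministic aperiodic tile sets. \emph{Geom. Funct. Anal.} 9 (1999).

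\bibitem{Kim} H.~Kim. Algorithms detecting stability and Morseness for finitely generated groups. arXiv:1908.04460.

\bibitem{Lukkarila} V.~Lukkarila. The 4-way deterministic tiling problem is undecidable. \emph{Theoret. Comput. Sci.} 410 (2009).

\bibitem{Minsky} M.~L.~Minsky. \emph{Computation: finite and infinite machines}. Prentice-Hall, 1967.

\bibitem{NibloReeves} G.~A.~Niblo and L.~D.~Reeves. The geometry of cube complexes and the complexity of their fundamental groups. \emph{Topology} 37 (1998).

\bibitem{Osin} D.~Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{RattaggiRobertson} D.~Rattaggi and G.~Robertson. Abelian subgroup structure of square complex groups and arithmetic of quaternions. \emph{J. Algebra} 286 (2005).

\bibitem{Sisto16} A.~Sisto. Quasi-convexity of hyperbolically embedded subgroups. \emph{Math. Z.} 283 (2016).

\bibitem{Sisto18} A.~Sisto. Contracting elements and random walks. \emph{J. Reine Angew. Math.} 742 (2018).

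\bibitem{SkipperSteinberg} R.~Skipper and B.~Steinberg. Lamplighter groups, bireversible automata, and rational series over finite rings. \emph{Groups Geom. Dyn.} 14 (2020).

\bibitem{WiseCSC} D.~T.~Wise. Complete square complexes. \emph{Comment. Math. Helv.} 82 (2007).

\bibitem{WiseRiches} D.~T.~Wise. \emph{From riches to raags: 3-manifolds, right-angled Artin groups, and cubical geometry}. CBMS Regional Conference Series in Mathematics 117, 2012.

\end{thebibliography}

\end{document}
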